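# Locally $C^{1,1}$ convex extension of 1-jets: an intrinsic, dimension-free criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra characterized the 1-jets on subsets of $\mathbb R^n$ that have convex $C^{1,1}_{\rm loc}$ extensions. His criterion in general requires auxiliary data to be found, and it fails in infinite dimensions. We give a criterion consisting of one local inequality for the given data, valid for arbitrary subsets of any Hilbert space. The same proof treats $C^{1,\omega}_{\rm loc}$, solves the convex $C^1$ extension problem for arbitrary subsets of superreflexive spaces, and gives the sharp Lipschitz constant. We also bound the Lipschitz constants of the gradient on all balls simultaneously, with absolute constants. These bounds involve a summable sequence of weights, and we show that summability is necessary.

## 1. Introduction

Let $X$ be a real Banach space and $E\subset X$ a nonempty set. A *jet* is a pair $f:E\to\mathbb R$, $G:E\to X^*$. An *extension* is a Fréchet differentiable $F:X\to\mathbb R$ with $F=f$ and $F'=G$ on $E$. Balls are closed, and $B_R=B(0,R)$. We write
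$$\ell_y(x)=f(y)+\langle G(y),x-y\rangle,\qquad \Delta_hF(x)=F(x+h)+F(x-h)-2F(x).$$
In a Hilbert space, $X_F$ denotes the closed span of the vectors $\nabla F(x)-\nabla F(x')$, and $[F]_R=\operatorname{Lip}(\nabla F|_{B_R})$.

### 1.1. Known results

For a subspace $Y$ with orthogonal projection $P$, consider the following condition.

> $(\mathrm{Az}_Y)$ For every $k\in\mathbb N$ there is $a_k\ge 0$ such that $\ell_z(x)\le \ell_y(x)+\frac{a_k}{2}|P(x-y)|^2$ whenever $y,z\in E$, $|Py|\le k$ and $|Px|\le 4k$.

Azagra [1, Theorem 1.10] proved that a jet in $\mathbb R^n$ has a convex $C^{1,1}_{\rm loc}$ extension with $X_F=Y$ if and only if one can adjoin finitely many points, values and gradients so that the enlarged jet satisfies $(\mathrm{Az}_Y)$ and its gradient differences span $Y$. He also gave a $C^{1,\omega}_{\rm loc}$ version. His bounds for $[F]_R$ depend on $n$ and on a modulus of coercivity. He showed that several natural functionals of the jet cannot control $[F]_R$ for any method of extension [1, Section 3].

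For neighbouring classes, the best results I know are these.

- The global classes $C^{1,1}$ and $C^{1,\omega}$ are settled in Hilbert spaces and, for suitable $\omega$, in superreflexive spaces. This is due to Azagra, Le Gruyer and Mudarra [2] and to Deck and Mudarra [8].
- The $C^1$ problem in $\mathbb R^n$ was solved by Azagra and Mudarra [3], again using auxiliary points. Mudarra [12] recently obtained the sharp Lipschitz constant there.
- In infinite dimensions, the $C^1$ problem was solved for compact $E$ in [4, 8]. The paper [4] also treats bounded sets and gradients uniformly continuous on bounded sets. It leaves open the $C^1$ problem for general closed subsets of a Hilbert space.

### 1.2. New results

Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, vanishing only at $0$. Put $\varphi(t)=\int_0^t\omega$ and $\theta(h)=\varphi(|h|)$. Then $\theta$ is convex, $\varphi(t)\le t\omega(t)$, and $\theta(sh)\le s^2\theta(h)$ for $s\ge1$. We assume throughout that, for some $K\ge2$,
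$$\Delta_h\theta(x)\le K\theta(h)\qquad(x,h\in X).\tag{S}$$

In a Hilbert space (S) holds for every $\omega$, because $\nabla\theta$ has modulus of continuity $5\omega$ (see [4]). For the class $C^{1,1}_{\rm loc}$ we take $\theta=|\cdot|^2$ and $K=2$. By Pisier's theorem, every superreflexive space has an equivalent norm satisfying (S) with $\omega(t)=t^\alpha$ for some $\alpha\in(0,1]$; see [13, 8].

We write $F\in C^{1,\omega}_{\rm loc}$ if each point has a neighbourhood on which $|F'(x)-F'(y)|\le M\omega(|x-y|)$ for some $M$.

Associate with the jet the two convex functions
$$m=\sup_{y\in E}\ell_y,\qquad U=\sup\{a:\ a\text{ is continuous and affine, and } a\le f\text{ on }E\}.$$
Call the jet *admissible* if $m$ is finite on $X$ and $m=f$ on $E$. In that case $m$ is continuous, $m\le U$, and the epigraph of $U$ is the closed convex hull of that of $f$.

Call $x_0\in X$ *regular* for $(m,U)$ if there are $r>0$ and $A\ge0$ such that
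$$m(x+h)+m(x-h)\le 2U(x)+A\theta(h)\qquad(|x-x_0|\le r,\ |h|\le r).\tag{R}$$
Up to shrinking $r$, this is the following inequality for the data:
$$\ell_z(x+h)+\ell_{z'}(x-h)\le 2\sum_i\lambda_if(y_i)+A\theta(h).\tag{R$'$}$$
Here $z,z',y_i\in E$, $|h|\le r$, and $x=\sum\lambda_iy_i$ is any convex combination lying in $B(x_0,r)$.

**Theorem A.** *Let $(f,G)$ be a jet on an arbitrary nonempty set $E\subset X$.*

1. *It has a convex $C^{1,\omega}_{\rm loc}$ extension if and only if it is admissible and every point is regular.*
2. *It has a convex $C^1$ extension if and only if it is admissible and $m$ is Fréchet differentiable at every point where $m=U$.*

*In both cases, if $G$ is bounded, the extension can be chosen with $\operatorname{Lip}F=\sup_E|G|$.*

The equivalence in (2) is invariant under renorming, so it holds in every superreflexive space.

The next theorem removes the auxiliary data from Azagra's theorem with prescribed $X_F$ and extends it to Hilbert spaces. Fix $\xi_0\in G(E)$ and put
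$$\mathcal D=\{\xi:\ \inf_{y\in E}(f(y)-\langle\xi,y\rangle)>-\infty\}.$$
Define $U_Y$ like $U$, using only affine functions with gradient in $\xi_0+Y$.

**Theorem B.** *Let $Y$ be a closed subspace of a Hilbert space $X$. A jet has a convex $C^{1,1}_{\rm loc}$ extension with $X_F=Y$ if and only if:*

1. *$G(E)\subset\xi_0+Y$;*
2. *$(\mathcal D-\xi_0)\cap Y$ spans a dense subspace of $Y$;*
3. *the jet is admissible and every point is regular for $(m,U_Y)$.*

*If $\dim Y<\infty$, condition (3) can be replaced by $(\mathrm{Az}_Y)$ for the original jet. Moreover, a jet in $\mathbb R^n$ has a convex $C^{1,1}_{\rm loc}$ extension if and only if it satisfies $(\mathrm{Az}_Y)$ for the single subspace $Y=\operatorname{span}(\mathcal D-\mathcal D)$.*

For the quantitative result, let $X$ be a Hilbert space and translate so that $0\in E$. Let $A(R)\in[0,\infty]$ be the least constant such that
$$m(x+h)+m(x-h)\le2U(x)+A(R)|h|^2\qquad(x,h\in B_R).$$
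Every convex extension satisfies $m\le F\le U$, and therefore
$$A(R)\le [F]_{2R}.\tag{1}$$

**Theorem C.** *Suppose the jet is admissible and $A(R)<\infty$ for all $R$. Let $0<R_1<R_2<\dots\to\infty$, and let $\varepsilon_1\ge\varepsilon_2\ge\dots>0$ satisfy $\sum\varepsilon_k\le1$. Then there is a convex extension $F$ with*
$$[F]_{R_k}\le 10^4\,\varepsilon_k^{-1}A(48R_k)\qquad\text{for every }k.$$

Thus a family of admissible jets has convex extensions bounded in each seminorm $[\,\cdot\,]_R$ exactly when each $A(R)$ is bounded on the family. No coercivity is needed. The functionals $A(R)$ therefore provide the control that the functionals of [1, Section 3] cannot.

**Theorem D.** *Let $C,\Lambda\ge1$ and $\varepsilon_k>0$. Suppose the conclusion of Theorem C, with the bound $C\varepsilon_k^{-1}A(\Lambda R_k)$, holds in every $\mathbb R^n$ for all such jets and radii. Then $\sum\varepsilon_k\le8C$.*

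**Borrowed ideas.** Convex envelopes of paraboloids are used in [1, 2]. The device of moving only part of a convex combination comes from Kirchheim and Kristensen [10]. The average in Lemma 3 is the proximal, or kernel, average of [5, 6]. Lipschitz envelopes are used to obtain sharp constants in [8, 12]. The main new steps are Lemma 2, in which a convex barrier replaces coercivity and Carathéodory's theorem, and the construction of such barriers from Lemma 3.

We use the following standard facts on Banach spaces [7]. A finite convex function is continuous if it is lower semicontinuous or locally bounded above. It then has a subgradient at every point. If it is Fréchet differentiable everywhere, it is $C^1$.

## 2. Four lemmas

The first lemma is standard.

**Lemma 1.** *Let $F$ be continuous and convex, with $\Delta_hF(x)\le M\theta(h)$ for $x\in V$ and $|h|\le r$. Then $F$ is Fréchet differentiable at the points of $V$, and*
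$$|F'(x)-F'(y)|\le 4M\varphi(t)/t\qquad(x,y\in V,\ 0<t=|x-y|\le r/2).$$
*In particular, if $\theta=|\cdot|^2$ and $V$ is convex, then $\operatorname{Lip}(F'|_V)\le4M$.*

*Proof.* For $\xi\in\partial F(x)$ and $|h|\le r$ we have $0\le F(x+h)-F(x)-\langle\xi,h\rangle\le M\theta(h)$. This gives differentiability. For $|w|=t$, convexity gives
$$\langle F'(y)-F'(x),w\rangle\le F(y+w)-F(x)-\langle F'(x),y+w-x\rangle\le M\varphi(2t)\le4M\varphi(t).$$
The last assertion follows by subdividing segments. ∎

For a family $\mathcal Q$ of functions $X\to(-\infty,\infty]$, put
$$\operatorname{conv}\mathcal Q\,(x)=\inf\Big\{\sum\lambda_iq_i(z_i):\ q_i\in\mathcal Q,\ \lambda_i>0,\ \sum\lambda_i=1,\ \sum\lambda_iz_i=x\Big\},$$
where the sums are finite. This is the largest convex function lying below every member of $\mathcal Q$.

**Lemma 2 (barrier lemma).** *Suppose $F=\operatorname{conv}\mathcal Q$ is finite, and let $v:X\to\mathbb R$ be convex. Fix $x\in X$, $M\ge 0$ and $r,\rho,D>0$. Call a pair $(q,z)\in\mathcal Q\times X$ good if $q(z)<\infty$ and $\Delta_hq(z)\le M\theta(h)$ for $|h|\le r$. Assume:*

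- *(i) if $q\in\mathcal Q$ and $q(z)<v(z)$, then $(q,z)$ is good and $|z-x|\le D$;*
- *(ii) for every $b\in B(x,\rho)$ there is a good pair $(q,b)$ with $q(b)\le v(b)$.*

*Then, with $\lambda_0=\rho/(\rho+D)$, we have $\Delta_hF(x)\le M\lambda_0^{-1}\theta(h)$ for $|h|\le\lambda_0r$.*

*Proof.* The set
$$\Gamma=\{(z,s):\ F(z+h)+F(z-h)\le2s+M\theta(h)\text{ for all }|h|\le r\}$$
is convex and stable under increasing $s$. It contains $(z,q(z))$ whenever $(q,z)$ is good.

Take a convex combination $x=\sum\lambda_iz_i$ with $s=\sum\lambda_iq_i(z_i)<\infty$. Separate the indices with $q_i(z_i)<v(z_i)$ from the others, and average each group. This gives
$$(x,s)=\lambda(a,\alpha)+(1-\lambda)(b,\beta),$$
where the term of an empty group is omitted. By (i), $(a,\alpha)\in\Gamma$ and $|a-x|\le D$. By convexity, $\beta\ge v(b)$ and $\beta\ge F(b)$.

If $\lambda\le\lambda_0$, then $|b-x|\le\lambda D/(1-\lambda)\le\rho$. Hence $(b,\beta)\in\Gamma$ by (ii), and so $(x,s)\in\Gamma$.

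If $\lambda>\lambda_0$, we use $F(x\pm h)\le\lambda F(a\pm h/\lambda)+(1-\lambda)\beta$. For $|h|\le\lambda_0r$ this gives
$$F(x+h)+F(x-h)\le2s+\lambda M\theta(h/\lambda)\le2s+M\lambda_0^{-1}\theta(h).$$

The last bound thus holds in both cases. Take the infimum over $s$. ∎

In the rest of this section and in Theorem 5, $m:X\to\mathbb R$ is any continuous convex function, and $U\ge m$ is any lower semicontinuous convex function with $U\not\equiv+\infty$. For $A\ge0$ put
$$J_A(x,z)=\tfrac12m(x-z)+\tfrac12U(x+z)+A\theta(z),\qquad u^A(x)=\inf_zJ_A(x,z).$$
Convexity of $m$ gives
$$J_A(x,z)-m(x)\ge\tfrac12(U-m)(x+z)+A\theta(z).\tag{2}$$

**Lemma 3.** *The function $u^A$ is continuous and convex, it is nondecreasing in $A$, and $m\le u^A\le U$. Suppose that $y=x+z$, $U(y)<\infty$, $A'\ge0$, and*
$$m(y+w)+m(y-w)\le2U(y)+A'\theta(w)\quad\text{for }w=2z\pm2h.$$
*Then*
$$u^A(x+h)+u^A(x-h)-2m(x)\le3(U-m)(y)+K(2A'+A)\big(\theta(z)+\theta(h)\big).\tag{3}$$

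*Proof.* The function $J_A$ is jointly convex, so $u^A$ is convex. By (2) and the choice $z=0$, we have $m\le u^A\le U$. If $U(y_0)<\infty$, then $u^A$ lies below the continuous function $x\mapsto J_A(x,y_0-x)$. Hence it is continuous. Monotonicity in $A$ is clear.

By the hypothesis and $\theta(2w)\le4\theta(w)$,
$$\begin{aligned}u^A(x\pm h)&\le\tfrac12m\big(y-2(z\mp h)\big)+\tfrac12U(y)+A\theta(z\mp h)\\&\le\tfrac32U(y)-\tfrac12m\big(y+2(z\mp h)\big)+(2A'+A)\theta(z\mp h).\end{aligned}$$
Since $y=\frac13(y+2z)+\frac23x$, convexity gives
$$\tfrac12m(y+2z-2h)+\tfrac12m(y+2z+2h)\ge m(y+2z)\ge3m(y)-2m(x).$$
Adding the two estimates for $u^A(x\pm h)$ and using (S) proves (3). ∎

**Lemma 4.** *Let $m\le v\le u$ with $v$ convex, and let $\ell\le v$ be affine with $\ell(y)=v(y)$. Suppose that, for some $\kappa,d,A\ge0$,*
$$u(y+h)+u(y-h)-2m(y)\le\kappa(d+A\theta(h))\qquad(|h|\le\rho).$$
*Then*
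$$(u-\ell)(y+h)\le\kappa(d+A\theta(h))\qquad(|h|\le\rho),\tag{4}$$
$$(v-\ell)(y+h)\le\kappa\big(\tau d+\tau^{-1}A\theta(h)\big)\qquad(0<\tau\le1,\ |h|\le\tau\rho).\tag{5}$$

*Proof.* Inequality (4) follows from $(u-\ell)(y-h)\ge0$ and $\ell(y)\ge m(y)$. The convex function $v-\ell$ vanishes at $y$, so $(v-\ell)(y+h)\le\tau(v-\ell)(y+h/\tau)$. Now use $v\le u$ and (4). ∎

## 3. Smooth convex insertion and the proof of Theorem A

The following theorem is a convexity-preserving counterpart of Ilmanen's insertion lemma (see [9, 11] for the latter).

**Theorem 5.** *Let $\Omega$ be the open set of regular points of $(m,U)$. Then $\Omega\supset\{m<U\}$, and there is a continuous convex $F$ with $m\le F\le U$ such that:*

- *$F\in C^{1,\omega}_{\rm loc}(\Omega)$;*
- *$F$ is Fréchet differentiable at each point of $\{m=U\}$ at which $m$ is.*

*If $m$ is $L$-Lipschitz, then $F$ can be taken $L$-Lipschitz.*

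*Proof.* If $m(x_0)<c<U(x_0)$, then $m<c<U$ near $x_0$. So $x_0$ is regular.

**Step 1: an exhaustion of $\Omega$.** Put $u=u^1$ and $d=u-m$. For $k\ge1$, let $\Omega_k$ be the set of $y\in B_k$ such that $d(y)\le k$ and
$$u(y+h)+u(y-h)-2m(y)\le k\big(d(y)+\theta(h)\big)\qquad(|h|\le1/k).$$
We claim that each $x_0\in\Omega$ is interior to some $\Omega_k$. If $d(x_0)>0$, this follows from continuity.

Suppose $d(x_0)=0$, and let (R) hold with constants $r,A'$. For $x$ near $x_0$ we have $|x-x_0|\le r/2$ and $d(x)<\varphi(r/4)$. By (2), every $z$ for which $J_1(x,z)$ is close enough to $u(x)$ satisfies $|z|\le r/4$. For such $z$ and $|h|\le r/4$, Lemma 3 applies. By (2), the right side of (3) is at most
$$\big(6+K(2A'+1)\big)\big(J_1(x,z)-m(x)+\theta(h)\big).$$
Taking the infimum over $z$ proves the claim.

**Step 2: the construction.** The functions $v_k=u-2^{-k}d$ are convex, and $m=v_0\le v_1\le\dots\le u$. Put $r_k=2^{-k}k^{-2}$. Choose an increasing sequence $M_k$ with
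$$M_k\ge2^kk^2,\qquad M_k\varphi(r_k/2)\ge k(k+\varphi(1)).$$
For each $k$ and $y\in\Omega_k$, choose a continuous affine $\ell$ supporting $v_{k-1}$ at $y$. Define
$$q_{k,y}(y+h)=\ell(y+h)+2^{-k}d(y)+M_k\theta(h)\quad\text{for }|h|\le r_k,$$
and $q_{k,y}=+\infty$ elsewhere. Then:

- (a) $q_{k,y}(y)=v_k(y)$.
- (b) $q_{k,y}\ge v_{k-1}$ on $X$, by (5) with $\kappa=k$, $A=1$, $\rho=1/k$ and $\tau=2^{-k}/k$.
- (c) $q_{k,y}(z)\ge u(z)$ if $|z-y|\ge r_k/2$, by (4) and the choice of $M_k$.

Let $\mathcal Q$ consist of $u$ and all the $q_{k,y}$, and put $F=\operatorname{conv}\mathcal Q$. Then $m\le F\le u\le U$, so $F$ is finite and continuous.

**Step 3: smoothness on $\Omega$.** Given $x_0\in\Omega$, choose $k$ and $\rho>0$ with $B(x_0,2\rho)\subset\Omega_k$. At each $x\in B(x_0,\rho)$ we apply Lemma 2 with
$$v=v_k,\qquad M=KM_k,\qquad r=r_k/2,\qquad D=2k+1.$$
If $q(z)<v_k(z)$, then (b) and (c) force $q=q_{j,y}$ with $j\le k$ and $|z-y|<r_j/2$. Thus $|z|\le k+1$, and $(q,z)$ is good by (S). This verifies (i). For (ii), use $q_{k,b}$ and (a).

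Hence there are $C,r'>0$ with
$$\Delta_hF(x)\le C\theta(h)\qquad(x\in B(x_0,\rho),\ |h|\le r').\tag{6}$$
By Lemma 1, $F\in C^{1,\omega}_{\rm loc}(\Omega)$.

**Step 4: contact points.** If $m(x)=U(x)$, then
$$m(x+h)\le F(x+h)\le u(x+h)\le\tfrac12m(x+2h)+\tfrac12m(x)+\theta(h).$$
If $m$ is Fréchet differentiable at $x$, both ends equal $m(x)+\langle m'(x),h\rangle+o(|h|)$. So $F$ is Fréchet differentiable at $x$.

**Step 5: the Lipschitz constant.** Suppose $m$ is $L$-Lipschitz, and put
$$F_L(x)=\inf_z\{F(z)+L|x-z|\}.$$
This function is convex and $L$-Lipschitz, and $m\le F_L\le F$. So Step 4 applies to it.

With $x_0,\rho,r'$ as in (6), let $x\in B(x_0,\rho/2)$, $|h|\le r'$ and $z\in X$. We bound
$$F_L(x+h)+F_L(x-h)-2\big(F(z)+L|x-z|\big).$$
If $|x-z|\le\rho/2$, testing the infima with $z\pm h$ gives the bound $\Delta_hF(z)\le C\theta(h)$.

Otherwise, test both infima with $z$ and put $w=x-z$. Convexity of $\varphi$ gives
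$$\omega(|w|)\big(|w+h|+|w-h|-2|w|\big)\le\Delta_h\theta(w)\le K\theta(h),$$
so we obtain the bound $LK\theta(h)/\omega(\rho/2)$.

Letting $F(z)+L|x-z|$ tend to $F_L(x)$ and applying Lemma 1, we get $F_L\in C^{1,\omega}_{\rm loc}(\Omega)$. ∎

**Proof of Theorem A.** A convex extension satisfies $m\le F\le U$, so the jet is admissible. If $F\in C^{1,\omega}_{\rm loc}$, then locally $\Delta_hF(x)\le A\theta(h)$, which gives (R). If $m(x)=U(x)$, then $m$ lies between a supporting affine function at $x$ and the differentiable function $F$, and all three agree at $x$. Hence $m$ is Fréchet differentiable at $x$. This proves necessity in both parts.

Conversely, take $F$ from Theorem 5. In case (1) it is $C^{1,\omega}_{\rm loc}$ on $X$. In case (2) it is Fréchet differentiable everywhere, hence $C^1$. For $y\in E$ we have $F\ge\ell_y$ and $F(y)\le U(y)\le f(y)$. Therefore $F(y)=f(y)$ and $F'(y)=G(y)$.

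If $L=\sup_E|G|$ is finite, then $m$ is $L$-Lipschitz, so $F$ can be taken $L$-Lipschitz. No extension has a smaller Lipschitz constant. ∎

## 4. Proof of Theorem B

Subtracting a linear function, we assume $\xi_0=0$.

**Necessity.** Since $0\in\nabla F(X)$, the space $Y=X_F$ is the closed span of $\nabla F(X)$, and $F=F\circ P$. The tangent planes of $F$ are minorants of $f$ with gradients in $Y$. This gives (1), (2) and $m\le F\le U_Y$, and hence (3).

If $\dim Y<\infty$, then $\nabla F$ is Lipschitz on balls of $Y$. Together with $\ell_z\le F=F\circ P$, this gives $(\mathrm{Az}_Y)$.

**Sufficiency.** By (1) and admissibility, $m\le U_Y\le U$, and both $m$ and $U_Y$ factor through $P$. On $Y$ define the continuous convex functions
$$w(x)=\inf_{z\in Y}\{U_Y(z)+|x-z|^2\}\le U_Y(x),\qquad \tilde m=\max(m,w-1).$$
Near any point where $\tilde m=U_Y$ we have $\tilde m=m$. Points where $\tilde m<U_Y$ are automatically regular. So every point of $Y$ is regular for $(\tilde m,U_Y)$.

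Theorem 5 gives a convex $F_0\in C^{1,1}_{\rm loc}(Y)$ with $\tilde m\le F_0\le U_Y$. The function $F=F_0\circ P$ lies between $m$ and $U$, so it extends the jet. Clearly $X_F\subset Y$.

Let $e\in Y$ be orthogonal to $X_F$. Then $F$ is constant on $\mathbb Re$. For $\xi\in\mathcal D\cap Y$, the function $U_Y-\langle\xi,\cdot\rangle$ is bounded below on $Y$. Hence so are $w-\langle\xi,\cdot\rangle$ and $F_0-\langle\xi,\cdot\rangle$. This forces $\langle\xi,e\rangle=0$. By (2), $e=0$, and so $X_F=Y$.

**Finite-dimensional $Y$.** Assume (1), (2) and $(\mathrm{Az}_Y)$; we prove (3). Taking $x=y$ in $(\mathrm{Az}_Y)$ gives $m=f$ on $E$. Fixing $y$ and taking $k$ large shows that $m$ is finite.

The convex set $\mathcal D\cap Y$ contains $0$ and spans $Y$. It therefore contains a cube of $Y$, with centre $\eta$ say. Using the vertices of this cube, we find $\delta,C>0$ with
$$f(y)\ge\langle\eta,Py\rangle+\delta|Py|-C\qquad(y\in E).\tag{7}$$

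Fix $R$. Consider a convex combination $x=\sum\lambda_iPy_i\in B_R$ with $y_i\in E$. Put $s=\sum\lambda_if(y_i)$, and let $h\in Y$ with $|h|\le1$.

If $s\ge\max_{Y\cap B_{R+1}}m$, then $m(x+h)+m(x-h)\le2s$.

Otherwise (7) gives $\sum\lambda_i|Py_i|\le k/2$ for a positive integer $k$ depending only on $R$ and the jet. The set $I=\{i:|Py_i|\le k\}$ then has weight $\lambda\ge1/2$. Since $m=m\circ P$,
$$m(x\pm h)\le\sum_{i\in I}\lambda_im(y_i\pm h/\lambda)+\sum_{i\notin I}\lambda_if(y_i).$$
Now $(\mathrm{Az}_Y)$ yields $m(x+h)+m(x-h)\le2s+2a_k|h|^2$.

This bound holds in both cases. The epigraph of $U_Y|_Y$ is the closed convex hull of $\{(Py,t):y\in E,\ t\ge f(y)\}$, so passing to the closure gives (3).

**The last assertion.** Let $Y=\operatorname{span}(\mathcal D-\mathcal D)\subset\mathbb R^n$. Condition $(\mathrm{Az}_Y)$ implies $G(E)\subset\mathcal D$, so (1) and (2) hold and an extension exists. Conversely, a convex $C^{1,1}_{\rm loc}$ extension satisfies $0\in\nabla F(\mathbb R^n)\subset\mathcal D\subset Y$. Thus $F=F\circ P$, and $(\mathrm{Az}_Y)$ follows as before. ∎

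**Example 6 (Azagra's criterion fails in infinite dimensions).** On $X=\mathbb R\times\ell^2$ let $\Phi(t,x)=|t|+|x_+|^2$, where $x_+$ is the coordinatewise positive part. Take the jet of $\Phi$ on the closed set
$$E=\{|t|\ge1\}\cup\{p_j:j\ge1\},\qquad p_j=(1/j,\,-j^{1/4}e_j).$$
The gradient differences span $X$, even algebraically, and $m=\Phi$. For $y=(t_0,x_0)\in E$ we have
$$\Phi\le\ell_y+\Big(1+\frac1{2|t_0|}\Big)|\cdot-y|^2.$$
Since $|t_0|\ge k^{-4}$ on $E\cap B_k$, condition $(\mathrm{Az}_X)$ holds.

However, $\frac1N\sum_{j\le N}(p_j,f(p_j))\to(0,0)$, so $U(0)=m(0)=0$. As $m$ is not differentiable at $0$, there is not even a convex $C^1$ extension.

## 5. Proof of Theorem C

Subtract $\ell_0$ from the jet. Then $m(0)=U(0)=0$ and $0\le m(x)\le A(|x|)|x|^2$. Put
$$\rho_k=2R_k,\qquad A_k=A(6\rho_k),\qquad u_k=u^{A_k},\qquad d_k=u_k-m.$$

**The barriers.** We have
$$0\le u_k(x)\le J_{A_k}(x,-x)\le\big(2A(2|x|)+A_k\big)|x|^2,\tag{8}$$
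and the right side is at most $3A_k|x|^2$ when $|x|\le3\rho_k$. Also $J_{A_k}(x,z)\ge A_k|z|^2$. So for $|x|\le\rho_k$, the infimum defining $u_k(x)$ may be restricted to $|z|\le2\rho_k$.

For such $x,z$ and $|h|\le\rho_k$, the vectors $x+z$ and $2z\pm2h$ lie in $B_{6\rho_k}$. Lemma 3 with $A=A'=A_k$ and $K=2$, together with (2), gives
$$u_k(x+h)+u_k(x-h)-2m(x)\le6\big(d_k(x)+A_k|h|^2\big)\qquad(x,h\in B_{\rho_k}).\tag{9}$$

Define $v_k=m+\sum_{j\le k}\varepsilon_jd_j$. This is a convex combination of $m,u_1,\dots,u_k$. Hence it is convex, and $m\le v_{k-1}\le v_k\le u_k\le U$.

**The family $\mathcal Q$.** Let $\Psi(h)=\psi(|h|)$, where $\psi(t)=96\int_0^t(t-s)A(12s)\,ds$. Then
$$\Psi(h)\ge12A(6|h|)|h|^2,\qquad[\Psi]_t\le96A(12t).\tag{10}$$
The first bound follows by integrating over $[t/2,t]$ only. For the second, note that $\psi'(0)=0$ and that $\psi'$ is $96A(12t)$-Lipschitz on $[0,t]$. Then use the identity $|ae-be'|^2=(a-b)^2+ab|e-e'|^2$ for unit vectors $e,e'$.

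Put $M_k=144A_k/\varepsilon_k$, a nondecreasing sequence. For $y\in B_{\rho_k}$, choose a continuous affine $\ell$ supporting $v_{k-1}$ at $y$, and set
$$q_{k,y}(y+h)=\ell(y+h)+\varepsilon_kd_k(y)+M_k|h|^2+\Psi(h)\qquad(h\in X).$$
We claim:

- (a) $q_{k,y}(y)=v_k(y)$.
- (b) $q_{k,y}\ge v_{k-1}$ on $X$.
- (c) $q_{k,y}(y+h)\ge u_i(y+h)$ whenever $i\ge k$ and $|h|\ge\rho_i$.

Property (a) is clear.

For (c), we have $\ell(y)\ge0$ and $\ell\le u_k\le12A_k\rho_k^2$ on $B_{2\rho_k}$. Hence $|\nabla\ell|\le12A_k\rho_k$, and so $q_{k,y}(y+h)\ge\Psi(h)$ for $|h|\ge\rho_k$. If $|h|\ge\rho_i$, then $|y+h|\le2|h|$ and $A_i\le A(6|h|)$. By (8) and (10),
$$u_i(y+h)\le12A(6|h|)|h|^2\le\Psi(h).$$

For (b), the range $|h|\ge\rho_k$ is covered by (c). For $|h|\le\varepsilon_k\rho_k/6$, use (9) and (5) with $\tau=\varepsilon_k/6$. In the remaining range, use (5) with $\tau=|h|/\rho_k$ and the bound $d_k(y)\le3A_k\rho_k^2$. This gives
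$$(v_{k-1}-\ell)(y+h)\le24A_k\rho_k|h|\le M_k|h|^2.$$

**The extension.** Let $F=\operatorname{conv}\{q_{k,y}:k\ge1,\ y\in B_{\rho_k}\}$. By (a) and (b), $m\le F\le U$. The function $F$ is continuous because it lies below $q_{1,0}$.

At $x\in B_{R_k}$ we apply Lemma 2 with $v=v_k$, $\rho=R_k$, $D=5R_k$, $r=\rho_k$ and
$$M=2M_k+96A(24\rho_k)\le384\,\varepsilon_k^{-1}A(48R_k).$$
If $q_{j,y}(z)<v_k(z)$, then $j\le k$ by (b), and $|z-y|<\rho_k$ by (c). Thus $|z|\le4R_k$, and the pair is good by (10). This verifies (i). For (ii), use $q_{k,b}$ and (a).

Here $\lambda_0=1/6$. Lemmas 2 and 1 show that $F$ is differentiable, with
$$[F]_{R_k}\le24M\le9216\,\varepsilon_k^{-1}A(48R_k).$$
Since $F$ lies between $m$ and $U$, it extends the jet. ∎

**Corollary 7 (finiteness principle).** *Let $0\in E\subset\mathbb R^n$. Suppose that for every $S\subset E$ with at most $n+3$ points, the restricted jet has a convex extension $F_S$ with $[F_S]_R\le W(R)<\infty$ for all $R$, where $W$ is independent of $S$. Then, for $R_k,\varepsilon_k$ as in Theorem C, the whole jet has a convex extension with $[F]_{R_k}\le10^4\varepsilon_k^{-1}W(144R_k)$.*

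*Proof.* By Carathéodory's theorem [14, Corollary 17.1.5], it suffices to test (R′) on combinations of $n+1$ points. Using $F_S$ with $S=\{z,z',y_1,\dots,y_{n+1}\}$, we obtain (R′) with constant $W(3R)$ for $|x|\le2R$ and $|h|\le R$.

The case $x=z'=0$ shows that $m$ is finite, and two-point sets show that $m=f$ on $E$. Passing to the closure gives $A(R)\le W(3R)$. Now apply Theorem C. ∎

## 6. Proof of Theorem D

Fix $N\ge1$. We construct an admissible jet in $\mathbb R^{2N+1}$, with all $A(R)$ finite, and radii $R_k$ such that
$$A(\Lambda R_k)\le2\cdot4^k\quad(k\le N),\qquad\sum_{k=1}^N\frac{4^k}{[F]_{R_k}}\le4\tag{11}$$
for every convex $C^{1,1}_{\rm loc}$ extension $F$. The hypothesis of the theorem then gives $\sum_{k\le N}\varepsilon_k\le8C$, and $N$ is arbitrary.

**The jet.** Use coordinates $(x,y,t)\in\mathbb R^N\times\mathbb R^N\times\mathbb R$. Put
$$w=2^N,\quad Q=2wN,\quad T=1+w(1+Q)^2,\quad L_j=NT(16\Lambda)^{j-1},\quad R_j=4L_j,$$
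and let $\sigma_j(b)=w(1-b/L_j)_+^2$.

For $s>0$ define $H(a,s)=|a|$ if $|a|\ge s$, and $H(a,s)=(a^2+s^2)/(2s)$ otherwise. The function $H$ is convex, of class $C^{1,1}_{\rm loc}$, and satisfies $0\le\partial_sH\le\frac12$. Where $|a|<s$, its Hessian is $s^{-1}(1,-a/s)^{\otimes2}$.

For $j,k\le N$ put $c_{jk}=2^{j-2k}$ if $j\le k$, and $c_{jk}=4^{-j}$ if $j>k$. Define
$$g_k(x,y)=\sum_{j=1}^N2^jH\big(x_j,\,c_{jk}+\sigma_j(y_j)\big).$$
At the point $p=(0,(L_1,\dots,L_N))$ we have $\nabla g_k(p)=0$ and $0<g_k(p)=\frac12\sum_j2^jc_{jk}<1$. Put $\gamma_k=1-g_k(p)$ and
$$\Phi_k(x,y,t)=g_k(x,y)+\gamma_k^{-1}\big(|t|-L_{N+1}+\gamma_k\big)_+^2.$$

The $\Phi_k$ are convex $C^{1,1}_{\rm loc}$ functions. They all have the same jet on
$$E=\{(x,y,0):\ |x_j|\ge1+\sigma_j(y_j)\text{ for all }j\}\ \cup\ \{(p,\pm L_{N+1})\}.$$
On the first set it is the jet of $\mu(x)=\sum2^j|x_j|$. At the two other points, the value is $1$ and the gradient is $(0,0,\pm2)$. This is our jet. We take $z_0=((T,\dots,T),0,0)\in E$ as the centre of all balls.

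**The upper bound in (11).** Write $s=c_{jk}+\sigma_j(y_j)$. Almost everywhere, the Hessian of the $j$-th summand of $g_k$ has norm at most
$$2^j\Big(\frac{1+(\sigma_j')^2}{s}+\frac{\sigma_j''}{2}\Big)\le\frac{2^j}{s}+\frac{5w2^j}{L_j^2}\le\frac{2^j}{s}+1.$$
For $j\le k$ we have $2^j/s\le4^k$. For $j>k$, on the ball of radius $L_{k+1}/2=2\Lambda R_k$ we have $s\ge w/4$, and so $2^j/s\le4$.

The summands depend on disjoint variables, and the $t$-term vanishes on this ball. Thus $[\Phi_k]_{2\Lambda R_k}\le2\cdot4^k$. Inequality (1) now gives the first part of (11), as well as the finiteness of every $A(R)$.

**The lower bound on extensions.** Let $F$ be a convex $C^{1,1}_{\rm loc}$ extension. Put $M_k=[F]_{R_k}$ and $e(x,y)=F(x,y,0)-\mu(x)$. Then
$$0\le e(x,y)\le\sum_j2^j\big(1+\sigma_j(y_j)-|x_j|\big)_+,\qquad e(p)\le1.\tag{12}$$
The first inequality comes from the tangent planes $\sum\pm2^jx_j$. The second holds because $x$ is a convex combination of the points with coordinates $\pm\max(|x_j|,1+\sigma_j(y_j))$. The third comes from the two points $(p,\pm L_{N+1})$.

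Let $Z_k$ be the finite set of points with $(x_j,y_j)=(0,L_j)$ for $j\le k$ and $(x_j,y_j)=(\pm T,0)$ for $j>k$. Put $e_k=\min_{Z_k}e$. Then $e_0=0$ and $e_N\le1$.

Fix $1\le k\le N$ and a point of $Z_k$ where $e=e_k$. Let $\eta(a,b)$ be the value of $e$ after replacing $(x_k,y_k)$ by $(a,b)$. By (12), $0\le\eta\le2w$ at the points $(\pm T,-QL_k)$ and on the line $b=L_k$. Convexity in $b$ gives
$$e_{k-1}\le\eta(\pm T,0)\le\eta(\pm T,L_k)+2w/Q=\eta(\pm T,L_k)+1/N.$$
The functions $a\mapsto\eta(\pm a,L_k)$ are convex and bounded on $[0,\infty)$, hence nonincreasing. Therefore
$$\eta(\pm a,L_k)\ge e_{k-1}-1/N\qquad(0\le a\le T).$$

The corresponding points lie within distance $2\sqrt N\,T+2L_k\le R_k$ of $z_0$. Taking the second difference of $F$ in the variable $x_k$, we get
$$2(e_{k-1}-1/N)+2\cdot2^ka-2e_k\le M_ka^2\qquad(0\le a\le T).$$
Comparing the gradients at $z_0$ and at its reflection in $\{x_k=0\}$ shows that $M_k\ge2^k/T$. So we may take $a=2^k/M_k$, which gives
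$$e_k\ge e_{k-1}-\frac1N+\frac{4^k}{2M_k}.$$
Summing over $k$ yields $\sum_{k\le N}4^k/M_k\le4$. This completes the proof of (11). ∎

Theorem D concerns estimates that are uniform in the dimension. I do not know whether the weights $\varepsilon_k$ can be omitted when the constants are allowed to depend on $n$.
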